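\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Kb}{\overline K}
\newcommand{\kb}{\overline k}
\newcommand{\Geo}{\Gamma^{\mathrm{geo}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
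\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notations}

\title{The Tate conjecture for Artin--Schreier pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a finitely generated field of characteristic $p$. We prove the Tate conjecture in codimension two, over $k(t)$, for all products of Prym varieties of Artin--Schreier covers $y^p-y=tf(x)$. The base curves, the nonconstant functions $f$ and the prime $p$ are arbitrary. The main tool is the Fourier--Deligne transform, which converts a Tate class of degree four into a homomorphism between auxiliary Jacobians. It follows that the connected monodromy group and the connected motivic Galois group of such a product have the same derived group. For the curves $z^m=g(x)$, $y^p-y=f(x)+tx$ in large characteristic, we prove the Tate conjecture for all products and in every codimension. This includes abelian varieties with monodromy of type $G_2$, whose Tate classes are not generated by divisors and Weil classes.
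\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a finitely generated field of characteristic $p>0$. For a smooth projective geometrically connected curve $C$ over $k$ and a nonconstant function $f\in k(C)$, the equation
\[ y^p-y=t\,f(x) \]
defines a cyclic cover of $C$ over $k(t)$. We write $P(C,f)$ for its Prym variety. Our principal result is the following.

\begin{theorem}\label{thm:codim2}
Let $P=P(C_1,f_1)\times\dots\times P(C_s,f_s)$, repetitions being allowed. Then $P$ satisfies the Tate conjecture in codimension $2$ over $k(t)$. So does $P\times B$, for every abelian variety $B$ over $k$ which satisfies the Tate conjecture in codimension $2$ over $k$.
\end{theorem}

Nothing is assumed on the dimension or on the monodromy of $P$. Classes of codimension $2$ suffice to recognise a Lie algebra, so the theorem has a consequence for cycles of all codimensions.

\begin{corollary}\label{cor:derived}
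Let $G(P)$ be the connected $\ell$-adic monodromy group of $P$, and let $M(P)$ be the group fixing all algebraic classes on all powers of $P$. Then $G(P)$ and the identity component of $M(P)$ have the same derived group.
\end{corollary}

The difficulty in the Tate conjecture and in the standard conjecture of Hodge type for abelian varieties comes from exotic classes, that is, Tate classes which are not generated by divisors. Ancona \cite{Anc} proved the standard conjecture of Hodge type for abelian fourfolds. Agugliaro \cite{Agu} used his method to obtain examples over $\overline\bF_p$ in every dimension $g\geqslant4$, whose exotic classes are built from determinants; he calls these determinants Weil--Tate classes. The situation over finite fields has since changed completely. A preprint of OpenAI \cite{OAI} proves the Hodge conjecture for CM abelian varieties. By theorems of Milne \cite{Mi99,Mi02}, this implies the Tate conjecture for abelian varieties over finite fields and the standard conjecture of Hodge type for all abelian varieties; see the report \cite{Mi26}.

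What these results leave open in characteristic $p$ is the Tate conjecture over function fields. A Tate class on a family of abelian varieties is now known to be algebraic on each closed fibre, but the cycles are not known to move in the family. The case of divisors is due to Zarhin and Mori \cite{Zar,MB}. Beyond it, there are the constructions of Weil classes by Schoen \cite{Sch} and Markman \cite{Mar}, and the work of Broe and Jiang on fourfolds \cite{BJ}. The usual approach is to determine the Tate classes first and to find cycles afterwards. Theorem~\ref{thm:codim2} produces the cycles without knowing what the Tate classes are.

In the second part of the article we reach all codimensions for explicit families.

\begin{theorem}\label{thm:all}
For every integer $d\geqslant3$ there is a bound $p_0(d)$ with the following property. Let $q$ be a power of a prime $p>p_0(d)$. For $1\leqslant i\leqslant s$, let $J_i$ be the Jacobian of the curve
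\[ z^{m_i}=g_i(x),\qquad y^p-y=f_i(x)+tx \]
over $\bF_q(t)$. Here $p\nmid m_i$, the polynomial $f_i\in\bF_q[x]$ has degree between $3$ and $d$, and the nonzero polynomial $g_i\in\bF_q[x]$ has at most $d$ distinct roots. Let $B$ be an abelian variety over $\bF_q$. Then every power of $J_1\times\dots\times J_s\times B$ satisfies the Tate conjecture in every codimension, over every finite extension of $\bF_q(t)$.
\end{theorem}

\begin{corollary}\label{cor:G2}
For every large enough prime $p$, there is an abelian variety $A$ of dimension $7(p-1)/2$ over $\bF_p(t)$ whose geometric monodromy group is a nonempty product of copies of $G_2$, and all of whose powers satisfy the Tate conjecture. If $E$ is a supersingular elliptic curve, then $A\times E$ carries geometrically an algebraic class of codimension $2$ which is not in the algebra generated by divisor classes and Weil--Tate classes.
\end{corollary}

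The proofs rest on three ingredients.
\begin{itemize}
\item The cohomology of $P(C,f)$ is a sum of Fourier transforms of representations with finite image. A tensor product of two such pieces is thus the Fourier transform of a convolution, which comes from the Jacobian of the curve $f_1(x_1)+f_2(x_2)=s$. Fourier inversion lowers the weight from two to one, and the theorem of Zarhin and Mori applies.
\item An explicit translation on a symmetric power of the line shows that the determinants are algebraically constant.
\item Katz's work on exponential sums \cite{Ka87,Ka90} determines the monodromy groups in Theorem~\ref{thm:all}. The sheaf with monodromy $G_2$ is his.
\end{itemize}
The geometry in the first point is an additive form of the inductive structure of Shioda and Katsura \cite{SK}; Pries and Ulmer \cite{PU} used it for divisors on surfaces. The use of symmetric powers for determinants goes back to Deligne \cite{Del} and, for cycles, to Schoen \cite{Sch}. The idea that fourth tensor powers control a monodromy group is familiar from Larsen's alternative \cite{Ka04}.

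We do not prove the Tate conjecture for arbitrary abelian varieties over function fields. Even for the varieties of Theorem~\ref{thm:codim2}, we do not obtain in general the higher codimensions, or the classes which become invariant only over a nonconstant extension of $k(t)$. By Corollary~\ref{cor:derived}, the remaining gap consists of a central torus and a finite group. Theorem~\ref{thm:codim2} and Corollary~\ref{cor:derived} are independent of \cite{OAI}, whereas Theorem~\ref{thm:all} and Corollary~\ref{cor:G2} use it.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects known results and fixes notation. In Section~\ref{sec:main} we state a theorem on Artin--Schreier covers of arbitrary surfaces, and we deduce Theorem~\ref{thm:codim2} and Corollary~\ref{cor:derived}. Its proof occupies Sections~\ref{sec:fourier} and~\ref{sec:proof}. Determinants are treated in Section~\ref{sec:det} and monodromy groups in Section~\ref{sec:monodromy}. Theorem~\ref{thm:all} and Corollary~\ref{cor:G2} are proved in Section~\ref{sec:all}.

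\subsection{Conventions}
\begin{enumerate}
\item The field $k$ is finitely generated over $\bF_p$, and $K=k(t)$. We fix algebraic closures $\kb\subset\Kb$ and put $\Gamma_K=\Aut(\Kb/K)$, $\Gamma_k=\Aut(\kb/k)$ and $\Geo=\Aut(\Kb/\kb(t))$. Thus $\Gamma_K/\Geo=\Gamma_k$.
\item We fix a prime $\ell\neq p$ and put $\Lambda=\overline\bQ_\ell$. Cohomology is geometric \'etale cohomology with coefficients in $\Lambda$. We write $H^i_!$ for the image of $H^i_c\to H^i$. Tate twists are sometimes omitted. Curves and surfaces need not be connected unless we say so.
\item The smooth projective model of a curve over $K$ may exist only over a purely inseparable extension of $K$. Such an extension affects neither Galois representations nor cycles with rational coefficients. We regard the Jacobian as an abelian variety over $K$ by replacing it with a Frobenius twist.
\item We fix a nontrivial character $\psi:\bF_p\to\Lambda^\times$, and write $W_\psi$ for the $\psi$-eigenspace of a representation $W$ of $\bF_p$. For a function $F$, the rank one sheaf $\cL_\psi(F)$ is the $\psi$-part of the direct image of $\Lambda$ under the cover $y^p-y=F$. The Galois character defined by $\cL_\psi(ct)$ is denoted $\psi(ct)$.
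\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Algebraic classes and maps]
Let $X$ be smooth and projective over $\Kb$. A class in $H^{2j}(X)(j)$ is \emph{algebraic} if it is a $\Lambda$-linear combination of cycle classes. A linear map between summands of cohomology groups, cut out by algebraic projectors, is \emph{algebraic} if it is induced by an algebraic class on the product.
\end{definition}

For $X$ defined over $K$, the Tate conjecture in codimension $j$ over $K$ says that every $\Gamma_K$-invariant class in $H^{2j}(X)(j)$ is algebraic. By averaging over conjugates, this is equivalent to the usual statement with cycles over $K$ and coefficients in $\bQ_\ell$. For abelian varieties it passes to isogeny factors.

\begin{definition}[Monodromy and motivic groups]
Let $A$ be an abelian variety over $K$. The group $\GL(H^1(A))\times\bG_m$ acts on the spaces $H^{2j}(A^n)(j)$, the second factor acting on $\Lambda(1)$. We denote by $G(A)$ the identity component of the Zariski closure of the image of $\Gamma_K$ in this group, and by $M(A)$ the subgroup fixing all algebraic classes in all these spaces.
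\end{definition}

Every cycle is defined over a finite extension of $K$, so $G(A)\subset M(A)$. Both groups fix a polarization, hence they embed in $\GL(H^1(A))$ when $A\neq0$.

\begin{theorem}[Tate, Zarhin, Mori \cite{Zar,MB}]\label{thm:zarhin}
Let $A$ and $A'$ be abelian varieties over a finitely generated field of characteristic $p$, with absolute Galois group $\Gamma$. Then $H^1(A)$ is a semisimple representation of $\Gamma$, and
\[ \Hom(A,A')\otimes\Lambda\simeq\Hom_\Gamma(H^1(A'),H^1(A)). \]
In particular, the Tate conjecture for divisors holds for products of curves over such a field.
\end{theorem}

\begin{theorem}[OpenAI, Milne \cite{OAI,Mi99,Mi02}]\label{thm:finite}
Abelian varieties over finite fields satisfy the Tate conjecture. Abelian varieties in characteristic $p$ satisfy the standard conjecture of Hodge type.
\end{theorem}

See also \cite[Theorems 3.1 and 3.6]{Mi26}. We need the following standard consequence.

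\begin{corollary}\label{cor:tannaka}
Every class in $H^{2j}(A^n)(j)$ fixed by $M(A)$ is algebraic. Hence, if $G(A)=M(A)$, all powers of $A$ satisfy the Tate conjecture over all finite extensions of $K$.
\end{corollary}
\begin{proof}
Over $\overline\bF_p$, the Tate conjecture and the semisimplicity of Frobenius show that homological and numerical equivalence agree on abelian varieties. Specialization is injective on cohomology, so over $\Kb$ the conjecture of Hodge type holds modulo homological equivalence. Together with the standard conjecture of Lefschetz type, known for abelian varieties, it implies that the two equivalences agree over $\Kb$ \cite{Kl}. The homological motives generated by $A$ therefore form a semisimple Tannakian category \cite{Jan}. Its group for the $\Lambda$-valued fibre functor is $M(A)$, which gives the first assertion. A class fixed by an open subgroup of $\Gamma_K$ is fixed by $G(A)$, which gives the second.
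\end{proof}

\begin{definition}[Transcendental cohomology]
For a smooth projective surface $X$ over $\Kb$, let $\NS(X)\subset H^2(X)$ be the span of the divisor classes, and let $T(X)$ be its orthogonal.
\end{definition}

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item We have $H^2(X)=\NS(X)\oplus T(X)$, and both projectors are algebraic.
\item Restriction identifies $T(X)$ with the image of $H^2(X)$ in $\varinjlim H^2(X^\circ)$, where $X^\circ$ runs through the dense open subsets of $X$.
\item A dominant rational map $g:X'\dashrightarrow X$ of finite degree induces an algebraic map $g^*:T(X)\to T(X')$ with an algebraic left inverse. It is bijective if $g$ is birational or purely inseparable. If $g$ is generically Galois with group $\Delta$, its image is $T(X')^\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is well known; see \cite{KMP}. The intersection form is nondegenerate on $\NS(X)$ and the K\"unneth projectors of a surface are algebraic, which gives (1). The kernel of $H^2(X)\to H^2(X^\circ)$ is spanned by the curves in the boundary, which gives (2). For (3), resolve the indeterminacy of $g$. Pullback and pushforward are adjoint and preserve $\NS$, so they preserve $T$. By (2), their composites can be computed over a dense open set on which $g$ is finite, where the assertions are clear.
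\end{proof}

In particular, if a dense open subset $X^\circ$ of $X$ is defined over $K$, the image of $T(X)$ in $H^2(X^\circ)$ does not depend on the compactification $X$. It is therefore stable under $\Gamma_K$ and under the automorphisms of $X^\circ$. This defines their actions on $T(X)$.

\begin{notation}\label{not:AS}
Let $C$ be a smooth projective geometrically connected curve over $k$, and let $f\in k(C)$, possibly constant. We denote by $Y(C,f)$ the smooth projective model over $\Kb$ of $y^p-y=tf$, and we put
\[ V(C,f)=H^1(Y(C,f))_\psi. \]
There are algebraic and $\Gamma_K$-equivariant isomorphisms
\[ V(C,0)\simeq H^1(C),\qquad V(C,f)^\vee\simeq V(C,-f)(1), \]
and, if $f$ is nonconstant,
\[ H^1(P(C,f))\simeq\bigoplus_{a\in\bF_p^\times}V(C,af). \]
They come from Poincar\'e duality and from the substitutions $y\mapsto ay$.

Likewise, for a smooth projective geometrically connected surface $S$ over $k$ and $F\in k(S)$, let $X(S,F)$ be a smooth projective model over $\Kb$ of $y^p-y=tF$, and put
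\[ T(S,F)=T(X(S,F))_\psi. \]
\end{notation}

\section{Main result and consequences}\label{sec:main}

Theorem~\ref{thm:codim2} will follow from a statement about arbitrary surfaces.

\begin{theorem}\label{thm:main}
Let $S$ and $S'$ be smooth projective geometrically connected surfaces over $k$. Let $F\in k(S)$ and $F'\in k(S')$ be functions which are not both constant. Then every $\Gamma_K$-equivariant linear map
\[ T(S,F)\longrightarrow T(S',F') \]
is algebraic.
\end{theorem}

We postpone the proof to Section~\ref{sec:proof}, and draw the consequences first.

\begin{proposition}\label{prop:four}
Let $(C_i,f_i)$, $1\leqslant i\leqslant4$, be as in Notations~\ref{not:AS}, and assume that at least one $f_i$ is nonconstant. Then every $\Gamma_K$-invariant class in
\[ V(C_1,f_1)\otimes V(C_2,f_2)\otimes V(C_3,f_3)\otimes V(C_4,f_4)(2) \]
is algebraic.
\end{proposition}
\begin{proof}
Write $Y_i=Y(C_i,f_i)$ and $V_i=V(C_i,f_i)$. By duality, after changing the signs of $f_1$ and $f_2$, we have to show that every equivariant map $\varphi:V_1\otimes V_2\to V_3\otimes V_4$ is algebraic. Lemma~\ref{lem:T} gives a Galois-stable decomposition
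\[ V_1\otimes V_2=N_{12}\oplus T_{12}, \]
where $N_{12}\subset\NS(Y_1\times Y_2)$ and $T_{12}$ is the $(\psi,\psi)$-eigenspace of $T(Y_1\times Y_2)$. We decompose $V_3\otimes V_4$ in the same way, and examine the four components of $\varphi$.

Every linear map $N_{12}\to N_{34}$ is induced by a sum of products of divisors. The image of an equivariant map $N_{12}(1)\to T_{34}(1)$ is fixed by an open subgroup of $\Gamma_K$, so it is zero by Theorem~\ref{thm:zarhin}. By transposition, the component $T_{12}\to N_{34}$ is zero as well.

The formula $y=y_1+y_2$ defines a rational map
\[ Y_1\times Y_2\dashrightarrow X(C_1\times C_2,\,f_1+f_2), \]
which is generically Galois with group $\{(c,-c):c\in\bF_p\}$. By Lemma~\ref{lem:T}, it induces an equivariant isomorphism $T(C_1\times C_2,f_1+f_2)\simeq T_{12}$, algebraic in both directions. The same holds for $T_{34}$. At least one of the functions $f_1+f_2$ and $f_3+f_4$ is nonconstant, so the component $T_{12}\to T_{34}$ is algebraic by Theorem~\ref{thm:main}.
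\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim2}]
It suffices to treat an invariant class $\xi$ in a K\"unneth component $H^j(P)\otimes H^{4-j}(B)(2)$. For $j=0$ this is the hypothesis on $B$. Assume $j\geqslant1$. Then $\xi$ is the image under cup product of an invariant tensor in $H^1(P)^{\otimes j}\otimes H^1(B)^{\otimes(4-j)}(2)$, and it is enough to prove that this tensor is algebraic.

For this we may replace $k$ by a finite extension, and so assume that $B$ is an isogeny factor of the Jacobian of a curve $C$. Then $H^1(B)$ is a summand of $V(C,0)$, through algebraic equivariant maps. Since $H^1(P)$ is a sum of spaces $V(C_i,af_i)$ with $a\neq0$, Proposition~\ref{prop:four} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:derived}]
Put $W=H^1(P)$. The Lie algebra $\mathfrak g$ of $G(P)$ is reductive by Theorem~\ref{thm:zarhin}. Let $\mathfrak d\subset\End(W)$ be its derived algebra. The trace form of $\End(W)$ is nondegenerate on $\mathfrak d$. As $\Gamma_K$ normalizes $\mathfrak d$, it fixes the orthogonal projector onto $\mathfrak d$. A polarization identifies this projector with an element of
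\[ \End(\End(W))\simeq W^{\otimes4}(2)\subset H^4(P^4)(2), \]
which is algebraic by Theorem~\ref{thm:codim2}. Hence $M(P)$ normalizes $\mathfrak d$. The derivations of $\mathfrak d$ are inner, so $\Lie M(P)=\mathfrak d\oplus\mathfrak c$, where $\mathfrak c$ centralizes $\mathfrak d$.

Let $\mathcal E$ be the commutant of $\mathfrak g$ in $\End(W)$. By Theorem~\ref{thm:zarhin} it is spanned by endomorphisms of $P_{\Kb}$, so $\mathfrak c$ commutes with $\mathcal E$. In particular $\mathfrak c$ commutes with the centre of $\mathfrak g$, which lies in $\mathcal E$. Thus $\mathfrak c$ commutes with all of $\mathfrak g$, that is, $\mathfrak c\subset\mathcal E$. It follows that $\mathfrak c$ is commutative.
\end{proof}

Combined with Theorem~\ref{thm:finite}, Theorem~\ref{thm:codim2} covers all affine-linear families of Artin--Schreier covers over a finite field.

\begin{corollary}\label{cor:linear}
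Consider curves over $\bF_q(t_1,\dots,t_n)$ of the form
\[ y^p-y=f_0(x)+t_1f_1(x)+\dots+t_nf_n(x), \]
where $f_0,\dots,f_n$ are functions on a geometrically irreducible curve over $\bF_q$, and $f_1,\dots,f_n$ are not all constant. Any product of Jacobians of such curves and of abelian varieties over $\bF_q$ satisfies the Tate conjecture in codimension $2$ over $\bF_q(t_1,\dots,t_n)$.
\end{corollary}
\begin{proof}
We may enlarge $\bF_q$. Put $t=t_1$, $u_j=t_j/t$ and $k=\bF_q(u_2,\dots,u_n)$. For one of the curves, put $f=\sum_{j\geqslant1}u_jf_j$, and let $C$ be the smooth model of a geometric component of $y_0^p-y_0=f_0$. The curve is dominated by $Y(C,f)$, through the sum of the two Artin--Schreier coordinates. So its Jacobian is an isogeny factor of $P(C,f)\times\mathrm{Jac}(C)$, and $C$ is defined over a finite field. Now apply Theorems~\ref{thm:codim2} and~\ref{thm:finite}.
\end{proof}

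\section{A fullness result about the Fourier transform}\label{sec:fourier}

Let $j:U\hookrightarrow\bA^1_k$ be a dense open subset of the line with coordinate $s$. For a lisse $\Lambda$-sheaf $R$ on $U$, define
\[ \Phi(R)=H^1_!\big(U_{\Kb},\,R\otimes\cL_\psi(ts)\big). \]
This is a representation of $\Gamma_K$, functorial in $R$.

We use two properties of the Fourier--Deligne transform $\FT$ over $\kb$ \cite[\S\S1.2--1.3]{Lau}. It is an equivalence between the categories of perverse sheaves on the $s$-line and on the $t$-line. Its versions with and without compact support coincide.

\begin{lemma}\label{lem:stalk}
As a representation of $\Geo$, the space $\Phi(R)$ is the geometric generic stalk of $\FT(j_*R[1])$ in degree $-1$. It does not change when $U$ is shrunk.
\end{lemma}
\begin{proof}
Write $\cL=\cL_\psi(ts)$. The map forgetting supports factors as
\[ H^1_c(U,R\otimes\cL)\to H^1_c(\bA^1,j_*R\otimes\cL)\to H^1(\bA^1,j_*R\otimes\cL)\to H^1(U,R\otimes\cL). \]
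The second term is the stalk in question. The first map is surjective because $j_*R/j_!R$ is punctual. The second is bijective because the two Fourier transforms coincide. The third is injective by the Leray spectral sequence of $j$.
\end{proof}

\begin{proposition}\label{prop:full}
Let $R$ and $R'$ be semisimple lisse sheaves on $U$.
\begin{enumerate}
\item The $\Gamma_k$-equivariant map $\Hom_{U_{\kb}}(R,R')\to\Hom_{\Geo}(\Phi(R),\Phi(R'))$ is surjective.
\item The map $\Hom_U(R,R')\to\Hom_{\Gamma_K}(\Phi(R),\Phi(R'))$ is surjective.
\item No character $\psi(ct)$ with $c\in\kb$ is a subquotient of the representation $\Phi(R)$ of $\Geo$.
\end{enumerate}
\end{proposition}
\begin{proof}
The sheaf $R$ remains semisimple on $U_{\kb}$. Hence $j_*R[1]$ is a semisimple perverse sheaf over $\kb$, and so is its Fourier transform. A semisimple perverse sheaf on a curve is the direct sum of a punctual sheaf and of the middle extension of its generic stalk. Every $\Geo$-map $\Phi(R)\to\Phi(R')$ therefore extends to a morphism $\FT(j_*R[1])\to\FT(j_*R'[1])$. This morphism is the transform of a morphism $j_*R\to j_*R'$, which proves (1). The equivariance holds by transport of structure.

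A tensor product of semisimple representations in characteristic zero is semisimple. The source of the map in (1) is a $\pi_1(U)$-subrepresentation of $R^\vee\otimes R'$, so it is a semisimple representation of $\Gamma_k$. The surjection in (1) is thus split, and (2) follows by taking invariants.

The character $\psi(ct)$ is the generic stalk of the transform of the skyscraper sheaf at $c$. This skyscraper is not a constituent of $j_*R[1]$, which proves (3).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first realize $T(S,F)$ as a direct summand of a Fourier transform. Assume that $F$ is nonconstant, and view $k(S)$ as an extension of $k(s)$ through $s=F$.

The generic fibre of $F$ need not be smooth. However, for $e$ large, the subfield $k(s)\cdot k(S)^{p^e}$ is the function field of a smooth projective curve $D$ over $k(s)$. Indeed, a curve acquires a smooth reduced normalization over a finite purely inseparable extension, and one applies a power of Frobenius. The curve $D$ may be geometrically disconnected. Spread it out to a smooth projective family $\pi:\cD\to U$ over a dense open subset of $\bA^1_k$, and put
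\[ R=R^1\pi_*\Lambda. \]
This sheaf is semisimple by Theorem~\ref{thm:zarhin}, applied to the Picard variety of $D$.

Let $U_t\to U_{\Kb}$ be the \'etale cover $y^p-y=ts$. It is an open subset of the $y$-line. Put
\[ X^\circ=\cD\times_UU_t, \]
and choose a smooth projective compactification $X$ of $X^\circ$ on which $y$ defines a morphism to $\bP^1$. As $X^\circ$ is proper over $U_t$, it is the full preimage of $U_t$ in $X$. The map $S\dashrightarrow\cD$ is purely inseparable, hence so is $X(S,F)\dashrightarrow X$. By Lemma~\ref{lem:T}, we may identify $T(S,F)$ with $T(X)_\psi$, equivariantly and by algebraic maps.

\begin{lemma}\label{lem:summand}
The Leray spectral sequence identifies $H^2_!(X^\circ)_\psi$ with $\Phi(R)$. Restriction to $X^\circ$, and further restriction to the generic points, give $\Gamma_K$-equivariant maps
\[ T(X)_\psi\xrightarrow{\ i\ }\Phi(R)\xrightarrow{\ r\ }T(X)_\psi \]
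whose composite is the identity.
\end{lemma}
\begin{proof}
A lisse sheaf on the affine curve $U_t$ has no $H^2$ and no $H^0_c$. The two Leray spectral sequences of $X^\circ\to U_t$ therefore factor the map forgetting supports as
\[ H^2_c(X^\circ)\twoheadrightarrow H^1_c(U_t,R)\to H^1(U_t,R)\hookrightarrow H^2(X^\circ). \]
Thus $H^2_!(X^\circ)=H^1_!(U_t,R)$, whose $\psi$-part is $\Phi(R)$.

A class in $T(X)$ is orthogonal to the components of $X\smallsetminus X^\circ$, so it lifts to $H^2_c(X^\circ)$. Its restriction to $X^\circ$ thus lies in $H^2_!(X^\circ)$, and this defines $i$. Conversely, a class in $H^2_!(X^\circ)$ extends to $X$, so Lemma~\ref{lem:T}(2) defines $r$. Concretely, $r$ extends a class to $X$ in any way and projects it to $T(X)$. In particular $r\circ i$ is the identity.
\end{proof}

Suppose now that $F'$ is nonconstant too. We perform the same construction for $(S',F')$, over the same open set $U$, and mark the resulting objects with a prime.

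\begin{lemma}\label{lem:cycle}
For every $u\in\Hom_U(R,R')$, the map $r'\circ\Phi(u)\circ i$ is algebraic.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:zarhin} over $k(s)$, the map $u$ is a linear combination of maps induced by homomorphisms between the Picard varieties of $D$ and $D'$. Up to a multiple, such a homomorphism comes from a divisor on $D\times D'$. By linearity, we may assume that $u$ is induced by a divisor $Z$ on $\cD\times_U\cD'$.

This relative correspondence defines a morphism $R\pi_*\Lambda\to R\pi'_*\Lambda$, which is $u$ in degree one. Its base change
\[ Z_t\subset X^\circ\times_{U_t}X'^\circ \]
is a cycle of dimension $2$, proper over $X^\circ$ and over $X'^\circ$. The induced map $H^2(X^\circ)\to H^2(X'^\circ)$ respects the Leray filtrations, and restricts to $\Phi(u)$ on $\Phi(R)$.

Let $\overline Z$ be the closure of $Z_t$ in $X\times X'$. It lies in $X\times_{\bP^1}X'$, so its restriction to $X\times X'^\circ$ is $Z_t$. Hence, for $\tau\in T(X)_\psi$,
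\[ (\overline Z_*\tau)|_{X'^\circ}=(Z_t)_*(\tau|_{X^\circ})=\Phi(u)(i(\tau)). \]
Consequently $r'\circ\Phi(u)\circ i$ is the composite of $\overline Z_*$ and of the projector onto $T(X')$. Both are algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi:T(S,F)\to T(S',F')$ be equivariant. Suppose first that $F$ and $F'$ are both nonconstant. By Proposition~\ref{prop:full}(2), there is $u\in\Hom_U(R,R')$ such that $\Phi(u)=i'\circ\varphi\circ r$. Then $\varphi=r'\circ\Phi(u)\circ i$, which is algebraic by Lemma~\ref{lem:cycle}.

If $F$ is a constant $c$, then $\Geo$ acts on $T(S,F)$ through the character $\psi(ct)$. The space $T(S',F')$ is a summand of $\Phi(R')$, so $\varphi=0$ by Proposition~\ref{prop:full}(3). The case where $F'$ is constant is symmetric.
\end{proof}

\section{Determinants and Weil--Tate classes}\label{sec:det}

From now on $k$ is a finite field. We enlarge it freely, which is harmless for Theorem~\ref{thm:all}.

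\begin{notation}\label{not:pieces}
Let $Y$ be the smooth projective model of
\[ z^m=g(x),\qquad y^p-y=f(x)+tx, \]
where $f,g\in k[x]$, $g\neq0$, $n=\deg f\geqslant3$ and $p\nmid mn$. Let $Y_0$ be the curve over $k$ given by the same equations with $t=0$. The group $\Delta=\mu_m\times\bF_p$ acts on both curves.

For a character $\rho=(\chi,\psi^a)$ of $\Delta$, let $V_\rho(Y)\subset H^1(Y)$ be the corresponding eigenspace. If $a=0$, it comes from the constant curve $z^m=g(x)$. If $a\neq0$, we call it a \emph{moving piece}. In that case, let $\cL_\chi(g)$ be the Kummer sheaf attached to $\chi$ and $g$, and let $U\subset\bA^1$ be the complement of the $e$ points where it is ramified. The rank one sheaf $\cL_\chi(g)\otimes\cL_\psi(af+atx)$ is tamely ramified at these points, and has Swan conductor $n$ at infinity. Its cohomology on $U$ is concentrated in degree one, where it equals $V_\rho(Y)$ both with and without supports. By the Grothendieck--Ogg--Shafarevich formula, $V_\rho(Y)$ has dimension
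\[ r=n-1+e\geqslant2. \]
The same description and the same dimension hold for $V_\rho(Y_0)$.
\end{notation}

The next proposition says that the determinant of a moving piece is identified with a constant one by an algebraic cycle. We regard $\bigwedge^rV_\rho(Y)$ as a line in $H^r(Y^r)$.

\begin{proposition}\label{prop:det}
For every moving piece $V_\rho(Y)$, there is an algebraic cycle of dimension $r$ on $Y_0^r\times Y^r$ which pairs nontrivially with the line
\[ {\bigwedge}^rV_\rho(Y_0)\otimes{\bigwedge}^rV_{\rho^{-1}}(Y). \]
\end{proposition}

The proof uses a change of variables. For a monic polynomial $h$ with roots $x_1,\dots,x_r$ and a polynomial $F$, put $\Tr_h(F)=\sum_jF(x_j)$.

\begin{lemma}\label{lem:translation}
Let $g_0\in k[x]$ be monic of degree $e$, let $r=n-1+e$, and let $f_n$ be the leading coefficient of $f$. Put $\lambda=t/(nf_n)$. There is $c\in K$ such that, for every monic polynomial $h$ of degree $r$,
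\[ \Tr_{h+\lambda g_0}(f+tx)=\Tr_h(f)+c. \]
\end{lemma}
\begin{proof}
Write $[\,\cdot\,]$ for the coefficient of $x^{-1}$ in an expansion at infinity, so that $\Tr_h(F)=[Fh'/h]$. Put $F=f+tx$ and
\[ u=\frac{g_0}{h}=x^{1-n}\Big(1+\big(\Tr_h(x)-\Tr_{g_0}(x)\big)x^{-1}+\cdots\Big). \]
As $h+\lambda g_0=h(1+\lambda u)$, the logarithmic derivatives of $h+\lambda g_0$ and of $h$ differ by $\lambda u'+O(x^{1-2n})$. After multiplication by $F$, the error term is $O(x^{-2})$, because $n\geqslant3$. If $f_{n-1}$ is the coefficient of $x^{n-1}$ in $f$, we get
\begin{align*}
\Tr_{h+\lambda g_0}(F)-\Tr_h(F)&=\lambda[Fu']=-\lambda[F'u]\\
&=-\lambda nf_n\big(\Tr_h(x)-\Tr_{g_0}(x)\big)-\lambda(n-1)f_{n-1}.
\end{align*}
The right-hand side is $-t\Tr_h(x)$ plus a term independent of $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
We may replace $Y$ and $Y_0$ by their quotients by $\ker\chi$, and pull the cycle back afterwards. So assume that $\chi$ is faithful. We may also remove from $g$ the roots whose multiplicity is divisible by $m$. Then $U$ is the complement of the roots of $g$. Let $g_0$ be the monic polynomial with the same roots as $g$, all simple.

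Work over $\Kb$. The symmetric power $\mathrm{Sym}^rU$ is the space of monic polynomials $h=\prod_j(x-x_j)$ of degree $r$ which are prime to $g_0$. Consider the \'etale $\Delta$-torsor
\[ Z:\qquad v^m=\prod_jg(x_j),\qquad w^p-w=\Tr_h(f+tx) \]
over $\mathrm{Sym}^rU$, and the analogous torsor $Z_0$ with $t=0$. Let $Y^\circ$ and $Y_0^\circ$ be the preimages of $U$ in $Y$ and $Y_0$. The formulas $v=\prod z_j$ and $w=\sum y_j$ define a finite flat map
\[ \kappa:(Y^\circ)^r\to Z. \]
It is the quotient by $\ker(\Delta^r\to\Delta)\rtimes\mathfrak S_r$. By the K\"unneth formula and the sign rule, $\kappa^*$ identifies the $\rho$-part of $H^r_c(Z)$ with $\bigwedge^rV_\rho(Y)$. The same holds for the map $\kappa_0:(Y_0^\circ)^r\to Z_0$.

The product $\prod_jg(x_j)$ is a resultant, and depends only on the values of $h$ at the roots of $g$. It is therefore unchanged under $h\mapsto h+\lambda g_0$. With $c$ as in Lemma~\ref{lem:translation}, choose $c'\in\Kb$ such that $c'^p-c'=c$. Then
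\[ \theta:Z_0\to Z,\qquad(h,v,w)\mapsto(h+\lambda g_0,\ v,\ w+c') \]
is a $\Delta$-equivariant isomorphism.

The fibre product $(Y_0^\circ)^r\times_Z(Y^\circ)^r$, taken along $\theta\kappa_0$ and $\kappa$, is a correspondence which is finite over both factors. It acts on compactly supported cohomology by $\kappa^*\theta_*\kappa_{0*}$, and so maps $\bigwedge^rV_\rho(Y_0)$ isomorphically onto $\bigwedge^rV_\rho(Y)$. The latter line is dual to $\bigwedge^rV_{\rho^{-1}}(Y)$. All these classes have compact support in the open parts. Hence their pairing with the closure of the correspondence can be computed on the open parts, and this closure is the required cycle.
\end{proof}

\section{Monodromy groups of the moving pieces}\label{sec:monodromy}

Fix $d$, and consider curves as in Notations~\ref{not:pieces} with $n\leqslant d$ and with at most $d$ distinct roots of $g$. Their moving pieces have dimension $r<2d$. We assume that $p$ is large in terms of $d$, and in particular that $p>4d$.

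In the coordinate $s=ax$, a moving piece $V$ has the form $\Phi(L)$, where $L$ has rank one and finite order, is tame at its $e$ finite singularities, and has Swan conductor $n$ at infinity. Laumon's stationary phase gives the following; see \cite[\S\S7.3--7.5]{Ka90}. The representation $V$ of $\Geo$ is irreducible and lisse on $\bA^1$. At infinity, it is the sum of a representation of dimension $n-1$ and slope $n/(n-1)$, and of $e$ characters. Each of these characters is the product of a tame character and of $\psi(ct)$, where $c$ runs through the finite singularities of $L$. Together with \cite[1.14]{Ka88}, this shows:
\begin{itemize}
\item[$(*)$] the wild inertia group at infinity acts on $V$ by $r$ distinct characters, and some element $\tau$ of the inertia group permutes the $r$ eigenlines as a single cycle of length $n-1$.
\end{itemize}

The determinant of $V$ is lisse on $\bA^1$, and its Swan conductor is an integer at most $n/(n-1)<2$. So it equals $\psi(-rbt)$ for some $b$, which we may assume to lie in $k$.

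\begin{definition}[Normalized pieces]\label{def:normalized}
The \emph{normalization} of $V$ is the representation $\widetilde V=V\otimes\psi(bt)$ of $\Gamma_K$, on the same vector space.
\end{definition}

The determinant of $\widetilde V$ is trivial on $\Geo$, and $\widetilde V$ still satisfies $(*)$. It is the $\rho$-eigenspace for the curve
\[ z^m=g(x),\qquad y^p-y=f(x)+t(x+b/a), \]
which is isomorphic to $Y$ over $\Kb$ by a translation of $y$. In the coordinate $s=ax+b$, it is again of the form $\Phi(L)$ with $L$ of rank one and finite order. The cup product makes the normalizations of $V_\rho$ and $V_{\rho^{-1}}$ dual to each other, up to a Tate twist.

\begin{theorem}[Katz]\label{thm:katz}
Let $W$ be an irreducible lisse sheaf of rank $r$ on $\bA^1_{\kb}$, with monodromy group $G$.
\begin{enumerate}
\item If $p>2r+1$, then $G^0$ acts irreducibly on $W$.
\item Assume moreover that the highest slope of $W$ at infinity is $\alpha/\beta>0$ in lowest terms, that it has multiplicity $\beta$, and that $p$ is large in terms of $\alpha$ and $\beta$. If $\beta$ is odd, the derived group of $G^0$ is $\SL_r$. If $\beta$ is even, it is $\SL_r$, $\Sp_r$ or $\SO_r$, or else $\beta=6$ and it is the image of one of the following:
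\begin{itemize}
\item $G_2$, with $r=7$;
\item $\mathrm{Spin}_7$ in the spin representation, or $\SL_3$ in the adjoint representation, with $r=8$;
\item $\SL_2^3$, $\SL_2\times\Sp_4$, $\SL_2\times\SL_4$ or $\SL_3\times\SL_3$ in the tensor product of the standard representations, with $r=8$ or $9$.
\end{itemize}
\end{enumerate}
\end{theorem}

These are \cite[Proposition 5]{Ka87} and \cite[Theorem 7.2.7]{Ka90}. In our situation the list can be shortened.

\begin{lemma}\label{lem:list}
The Zariski closure $G$ of the image of $\Geo$ in $\GL(\widetilde V)$ is $\SL_r$, or $\Sp_r$, or $\SO_r$ with $r$ odd, or $G_2$ with $r=7$.
\end{lemma}
\begin{proof}
The group $G^0\subset\SL_r$ is irreducible, hence semisimple. Its centralizer in $\SL_r$ is $\mu_r$, and its outer automorphisms permute at most $r-1$ simple roots. So $G/G^0$ has order prime to $p$. The fundamental group of $\bA^1_{\kb}$ has no nontrivial quotient of order prime to $p$, so $G$ is connected. It is thus in the list of Theorem~\ref{thm:katz}, with $\beta=n-1$.

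Suppose that $r$ is even and $G\subset\SO_r$. Then $n-1$ is even. The quadratic form pairs each wild eigenline with the eigenline of the inverse character. The wild characters have odd order, so only the trivial one can be its own inverse. Since they are distinct and $r$ is even, the trivial character does not occur. The eigenlines are therefore spanned by a hyperbolic basis. An isometry which permutes the lines of a hyperbolic basis has determinant equal to the sign of the permutation. By $(*)$ we get $\det\tau=-1$, a contradiction. This excludes the even orthogonal groups, as well as $\mathrm{Spin}_7$ and the adjoint $\SL_3$.

In the remaining tensor product cases, $n-1=6$ and $G$ is contained in the image of $\SL_2\times\SL_4$ or of $\SL_3\times\SL_3$. The kernel of this product is central of order prime to $p$, so the image of wild inertia lifts uniquely to an abelian $p$-subgroup of the product. By $(*)$, this subgroup has distinct characters on each tensor factor. The set of wild eigenlines is thus a product of two sets, on which $\tau$ acts by a product of permutations $\sigma_1\times\sigma_2$. As $r>6$, the element $\tau$ fixes a line, so $\sigma_1$ and $\sigma_2$ both have a fixed point. For sets of sizes $(2,4)$ or $(3,3)$, this forces $\sigma_1\times\sigma_2$ to have order at most $3$. It cannot be a cycle of length $6$.
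\end{proof}

\begin{lemma}\label{lem:joint}
Let $\widetilde V_1,\dots,\widetilde V_N$ be normalized moving pieces, possibly from different curves. Let $H$ be the Zariski closure of the image of $\Geo$ in $\prod_i\GL(\widetilde V_i)$. Then $H$ is connected and semisimple, and exactly one simple factor of its universal cover acts nontrivially on each $\widetilde V_i$.
\end{lemma}
\begin{proof}
Let $G_i$ be the image of $H$ in $\GL(\widetilde V_i)$. It is connected and almost simple by Lemma~\ref{lem:list}. The radical of $H^0$ has trivial image in each $G_i$, so $H^0$ is semisimple. Each $\Lie G_i$ is the isomorphic image of one simple factor of $\Lie H$, the others mapping to zero, and every simple factor arises in this way. Hence $H$ acts on each simple factor by inner automorphisms. It follows that $H$ is generated by $H^0$ and by elements which are central in every $G_i$. So $H/H^0$ has order prime to $p$, and it is trivial as before.
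\end{proof}

\section{The Tate conjecture in every codimension}\label{sec:all}

We keep the notation of Theorem~\ref{thm:all}, and choose $p_0(d)$ so that Section~\ref{sec:monodromy} applies. Enlarging $B$ only strengthens the conclusion. So we assume that $B$ has among its factors a supersingular elliptic curve $E$, and the Jacobians of the curves $Y_0$ attached to the $s$ given curves. Put $A=J_1\times\dots\times J_s\times B$.

Let $V_1,\dots,V_N$ be all the moving pieces of these curves, and let $H$ be as in Lemma~\ref{lem:joint}. We let $H$ act trivially on the rest of $H^1(A)$ and on $\Lambda(1)$. The normalized and the natural actions agree on an open subgroup of $\Geo$, and $H$ is connected, so $H\subset G(A)$. Define
\[ M'=\ker\big(M(A)\to\GL(H^1(B))\times\bG_m\big). \]
The group $M'$ preserves each $V_i$, and the cup product pairings between them. It acts trivially on the pieces which are not moving, since $z^m=g(x)$ is a quotient of $Y_0$. Our aim is to prove that $M'\subset H$.

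\begin{lemma}\label{lem:fixed}
The group $M'$ fixes:
\begin{enumerate}
\item the determinant of each $V_i$;
\item the $H$-invariants in each $V_i\otimes V_j$;
\item the $H$-invariants in $V_i\otimes V_j\otimes V_l$, whenever the three factors are self-dual representations of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $M'$ fixes the cycle of Proposition~\ref{prop:det} and acts trivially on $\bigwedge^rV_\rho(Y_0)$. It therefore acts trivially on $\bigwedge^rV_{\rho^{-1}}(Y)$. This holds for every moving $\rho$.

(2) Write $\widetilde V_i^\vee(-1)=\Phi(L)$ and $\widetilde V_j=\Phi(L')$, with $L$ and $L'$ of finite order. By Proposition~\ref{prop:full}(1), the space of $H$-invariants in $\widetilde V_i\otimes\widetilde V_j(1)$ is a quotient of $\Hom_{U_{\kb}}(L,L')$, on which $\Gamma_k$ acts through a finite group. These invariants are thus fixed by an open subgroup of $\Gamma_K$. They are algebraic by Theorem~\ref{thm:zarhin}.

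(3) Enlarge $k$ so that Frobenius acts on $H^1(E)$ by the scalar $\sqrt{\#k}$, and call $\varepsilon$ the resulting character of $\Gamma_k$. Let $W$ be the sum of those $\widetilde V_i\otimes\varepsilon^{-1}$ which are self-dual for $H$. By the proof of (2), an open subgroup of $\Gamma_K$ preserves the $H$-invariant bilinear form on each of these summands. It also normalizes the image of $H$. This image has finite index in its normalizer inside the product of the isometry groups: its outer automorphism group is finite, and its centralizer consists of signs. Hence an open subgroup of $\Gamma_K$ acts on $W$ through $H$.

It follows that $\Gamma_k$ acts through a finite group on the $H$-invariants of $W^{\otimes3}$. After enlarging $k$ again, this action is trivial. Let $\xi$ be an invariant as in (3), and let $\eta\in H^1(E)$ be nonzero. Then
\[ \xi\otimes\eta\in\widetilde V_i\otimes\widetilde V_j\otimes\widetilde V_l\otimes H^1(E)(2) \]
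is fixed by $\Gamma_K$. Corollary~\ref{cor:linear} applies to the components of the curves described after Definition~\ref{def:normalized}, and shows that this class is algebraic. So $M'$ fixes $\xi\otimes\eta$. Since it fixes $\eta$, it fixes $\xi$.
\end{proof}

\begin{proposition}\label{prop:MinH}
We have $M'\subset H$.
\end{proposition}
\begin{proof}
Let $\nu\in M'$. Let $H_1$ be a simple factor of the universal cover of $H$, and let $I$ be the set of indices $i$ such that $H_1$ acts nontrivially on $V_i$. By Lemma~\ref{lem:joint}, the sets $I$ form a partition of $\{1,\dots,N\}$. So it is enough to find $h\in H_1$ which acts as $\nu$ on all the $V_i$ with $i\in I$.

Choose $i_0\in I$ with $\dim V_{i_0}$ minimal. By Lemma~\ref{lem:list}, the image of $H_1$ in $\GL(V_{i_0})$ is the stabilizer of one of the following:
\begin{itemize}
\item a volume form, in the case of $\SL_r$;
\item a symplectic form, in the case of $\Sp_r$;
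\item a quadratic form and a volume form, in the case of $\SO_r$;
\item a quadratic form and an alternating trilinear form, in the case of $G_2$.
\end{itemize}
By Lemma~\ref{lem:fixed}, $\nu$ fixes these tensors. Hence there is $h\in H_1$ which acts as $\nu$ on $V_{i_0}$.

The only isomorphisms between Lie algebras in this list are $\mathfrak{sl}_2=\mathfrak{sp}_2\simeq\mathfrak{so}_3$ and $\mathfrak{sp}_4\simeq\mathfrak{so}_5$. So for $i\in I$ there are two possibilities. Either $V_i$ is isomorphic to $V_{i_0}$ or to its dual, as a representation of $H$. Or $(\dim V_{i_0},\dim V_i)$ is $(2,3)$ or $(4,5)$; then both are self-dual and $V_i$ embeds in $V_{i_0}\otimes V_{i_0}$. The family of moving pieces is stable under duality, so Lemma~\ref{lem:fixed} shows that the isomorphism or the embedding commutes with $\nu$. It commutes with $h$ too. Therefore $h$ and $\nu$ agree on $V_i$.
\end{proof}

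\begin{proof}[Proof of Theorem~\ref{thm:all}]
The group $G(B)$ is a torus, so it is the subgroup of $\GL(H^1(B))\times\bG_m$ which fixes its own invariant tensors. These are algebraic by Theorem~\ref{thm:finite}. The image of $M(A)$ in $\GL(H^1(B))\times\bG_m$ is therefore contained in $G(B)$. As $G(A)$ maps onto $G(B)$, we obtain $M(A)=G(A)\cdot M'$. By Proposition~\ref{prop:MinH}, $M'\subset H\subset G(A)$. Hence $M(A)=G(A)$, and Corollary~\ref{cor:tannaka} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:G2}]
Take $m=2$, $g=x$ and $f=x^7$, that is, the curve
\[ y^p-y=z^{14}+tz^2 \]
over $\bF_p(t)$. Let $A$ be the part of its Jacobian on which $z\mapsto-z$ acts by $-1$. Then $H^1(A)$ is the sum of the $p-1$ moving pieces with $\chi$ of order two, each of dimension $7$. For $p$ large, Katz proved that each of them has geometric monodromy group $G_2$ \cite[Theorem 9.1.1]{Ka90}. In particular they are already normalized. As $G_2$ is simply connected and has trivial centre, Lemma~\ref{lem:joint} shows that the geometric monodromy group $H$ of $A$ is a product of copies of $G_2$. The powers of $A\times E$, and thus those of $A$, satisfy the Tate conjecture by Theorem~\ref{thm:all}.

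Let $V$ be one of the pieces, let $\xi\in\bigwedge^3V$ be a nonzero $G_2$-invariant, and let $\eta\in H^1(E)$ be nonzero. By the proof of Lemma~\ref{lem:fixed}(3), the class $\xi\otimes\eta\in H^4(A\times E)$ is algebraic.

Let $\SO(V)$ act on the $V$-isotypic component of the $H$-module $H^1(A\times E)$ through $V$, and trivially on the other components. The groups $G_2$ and $\SO(V)$ have the same invariants in $V\otimes V$. So $\SO(V)$ fixes all divisor classes, and commutes with all endomorphisms of $A\times E$. Being semisimple, it then fixes the determinant of every summand of $H^1(A\times E)$ cut out by endomorphisms, and hence all Weil--Tate classes. It does not fix $\xi\otimes\eta$, because $\bigwedge^3V$ is a nontrivial irreducible representation of $\SO(V)$.
\end{proof}

\end{document}
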